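\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}

\title{Tachyonic production of dark relics:\\
exact bounds and the origin of the resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A self-interacting spectator scalar with a curvature coupling $\xi R\chi^2$ is known, from 2PI Hartree and lattice simulations, to undergo a non-linear resonance during reheating that can dominate its abundance. We treat this stage analytically. We prove that the comoving energy stays bounded and converges, for all couplings and with no truncation of the regularized quantum theory. For the Hartree equations we construct a particle number that only the curvature can change, and show that without curvature the mean variance can grow by at most about 21\%. At large $\xi$ we derive the ceiling $n_\chi\le 73\,\xi^2m_\phi H^2/\lambda$ on the number density. The power of $\xi$ is optimal: it is reached by solutions that stay phase-locked to the inflaton until $H\simeq0.62\,m_\phi/\xi$. For long-wavelength Hartree dynamics we find the maximal yield in closed form, $n_\chi\simeq0.556\,\xi^2m_\phi H^2/\lambda$.}

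\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

The oscillating inflaton can amplify other fields through parametric and tachyonic instabilities~\cite{KLS,Greene,Bassett,Dufaux}. A stable scalar $\chi$ needs only the coupling $\xi R\chi^2$ to be produced in this way, which makes it a purely gravitational dark matter candidate~\cite{MN,Fairbairn,Lebedev}. In the treatment of~\cite{Fairbairn} the production stops when the self-induced mass $3\lambda\langle\chi^2\rangle$ reaches $\xi|R|$. If this happens early in reheating, the number density is of order $\xi^{3/2}m_\phi H^2/\lambda$, where $m_\phi$ is the inflaton mass.

Kainulainen, Koskivaara and Nurmi~\cite{KKN} showed that the production can continue past this point. They solved the renormalized 2PI Hartree equations numerically for $\xi=50$ and three values of $\lambda$, and found a second, resonant stage which can raise the yield by an order of magnitude. They attributed it to the oscillations of the two-point function and suggested that the curvature assists it. Classical lattice simulations at the same couplings confirmed the effect~\cite{KNV24}, and transport equations with collisions were formulated, but not solved, in~\cite{KNV26}. To our knowledge there is no analytic result on what feeds the resonance, whether it must end, or how much it can produce.

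Here we answer these questions. Our main result is that, for large $\xi$, the final number density obeys
\begin{equation}
n_\chi\le\bigl[\gamma+o(1)\bigr]\frac{\xi^2m_\phi H^2}{g},
\label{eq:main}
\end{equation}
where $g=\lambda$ in the full quantum or classical theory and $g=3\lambda$ in the Hartree approximation. In all three cases one may take $\gamma=18\sqrt{6\mathrm e}\simeq72.7$. For long-wavelength Hartree dynamics and for homogeneous fields the optimal coefficient is $\gamma\simeq1.669$, given exactly in~\eqref{eq:sharp}, and we construct solutions that attain it. The bounds cover all initial states of small energy, the vacuum included, and optimality refers to this class. We do not determine the couplings for which the vacuum itself comes close to saturating them. We also prove, at any $\xi$, that the assistance suggested in~\cite{KKN} is indispensable: in the Hartree equations the two-point function alone gives no net particle production.

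We draw on three earlier ideas. Petkov and Tzvetkov used a repulsive non-linearity to obtain polynomial energy bounds for periodically driven classical waves~\cite{PT}. Mean-field equations with a constant bare mass are integrable~\cite{CC,Woj}, as Giachetti, Solfanelli and Defenu exploited for quenches of the $O(N)$ model~\cite{GSD}. Finally, the locking of an oscillator to a chirped parametric drive is known as parametric autoresonance~\cite{KM}, and a related locking occurs between cosmological axions~\cite{Cyncynates}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:energy} gives energy estimates that need no truncation, and section~\ref{sec:hartree} treats the conserved quantities of the Hartree equations. The bound~\eqref{eq:main} and its optimality are derived in section~\ref{sec:results}, and we conclude in section~\ref{sec:conclusions}.

\section{The model}
\label{sec:model}

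As in~\cite{KKN}, $\chi$ is a test field with potential $\lambda\chi^4/4$, $\lambda>0$. We neglect its vacuum mass, which is $10^{-11}m_\phi$ in that work. In conformal time $\eta$ the field $\sigma=a\chi$ has the Hamiltonian density
\begin{equation}
\tfrac12\sigma'^2+\tfrac12(\nabla\sigma)^2+\tfrac12(v-b)\sigma^2+\tfrac{\lambda}{4}\sigma^4,
\qquad v\equiv-\zeta a^2R,\qquad\zeta\equiv\xi-\tfrac16,
\label{eq:ham}
\end{equation}
where $b\ge0$ is a constant mass counterterm. Primes denote $\partial_\eta$ and dots $\partial_t$.

\paragraph{Three descriptions of the spectator.}
Let $F_k$ and $K_k$ be the equal-time spectra of $\sigma$ and $\sigma'$, including any mean field, and let $G_k=F_k'/2$. The uncertainty relation reads
\begin{equation}
F_kK_k-G_k^2\ge\tfrac14.
\label{eq:unc}
\end{equation}
We write $y\equiv g\langle\sigma^2\rangle=g\int_kF_k$, where $\int_k$ is the mode sum per unit volume and brackets include a volume average. We consider three versions of the dynamics.
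\begin{itemize}
\item[(Q)] The exact quantum evolution under~\eqref{eq:ham} on a finite periodic comoving lattice, from any state with finite moments. Here $g=\lambda$, and $k^2$ is the eigenvalue of the lattice operator $-\nabla^2$.
\item[(C)] The classical evolution on such a lattice, as in~\cite{KNV24}, with $g=\lambda$ and $b=0$. All zero-point terms, such as the right side of~\eqref{eq:unc}, are then omitted.
\item[(H)] The Hartree evolution of a homogeneous, isotropic state with $\langle\sigma\rangle=0$ and a comoving cutoff $k\le\Lambda$. Here $g=3\lambda$ and $b=g\int_k1/(2k)$.
\end{itemize}
The equations in case (H) are
\begin{equation}
\begin{gathered}
F_k'=2G_k,\qquad G_k'=K_k-(k^2+M^2)F_k,\qquad K_k'=-2(k^2+M^2)G_k,\\
M^2=v+y-b.
\end{gathered}
\label{eq:H}
\end{equation}
These are the moment equations of~\cite{KKN}, with $\rho_{0k}=F_k$ and $2\rho_{2k}=K_k+(k^2+M^2)F_k$, without the one-point function, which was found to be negligible there.\footnote{Since $\int_k[(k^2+M^2)^{-1/2}-k^{-1}]/2=M^2[\ln(M^2/4\Lambda^2)+1]/16\pi^2+O(\Lambda^{-2})$, our $\lambda$ and $\xi$ are the $\overline{\rm MS}$ parameters of~\cite{KKN} at the comoving scale $2\Lambda/\mathrm e$. We keep them constant. Fixing them at a physical scale, as in the numerical work of~\cite{KKN}, adds a relative drift $3\lambda\ln(a)/8\pi^2$, which we do not include.}

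\paragraph{The background.}
Sections~\ref{sec:energy} and~\ref{sec:hartree} apply to any smooth $v(\eta)$. In section~\ref{sec:results} we take a quadratic inflaton with decay rate $\Gamma=0$, for which the resonance of~\cite{KKN} is strongest. With $m_\phi\phi=\sqrt6M_{\rm P}H\cos\theta$ and $\dot\phi=-\sqrt6M_{\rm P}H\sin\theta$ one has
\begin{equation}
\dot H=-3H^2\sin^2\theta,\qquad\dot\theta=m_\phi-\tfrac32H\sin2\theta,\qquad R=-3H^2(1+3\cos2\theta).
\end{equation}
Integrating the oscillating terms by parts gives, for a suitable origin of time, the usual late-time forms $1/H=3t/2-3\sin(2\theta)/4m_\phi+O(1/t)$, $\theta=m_\phi t+\theta_0+O(1/t)$ and $a\propto t^{2/3}[1+O(t^{-2})]$. The natural time variable and comoving momentum of the resonance will be
\begin{equation}
\tau\equiv\frac{m_\phi t}{\zeta},\qquad\Omega_*^3\equiv\frac94\,\zeta^2m_\phi\lim_{t\to\infty}a^3H^2.
\label{eq:units}
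\end{equation}
Except in final results we set $m_\phi=1$ and normalize $a$ so that $\Omega_*=1$. Then $a=\tau^{2/3}[1+O(t^{-2})]$ and
\begin{equation}
v=\frac{4\zeta a^2}{t^2}\Bigl[\tfrac13+\cos2\theta+O(1/t)\Bigr],\qquad
\dot v=-\frac{8\zeta a^2}{t^2}\Bigl[\sin2\theta+O(1/t)\Bigr].
\label{eq:v}
\end{equation}
The evolution starts at a fixed time $t_{\rm in}$. For $t\ge1$ it follows that
\begin{equation}
\sup|v|\le C\zeta^{-1/3},\qquad\int_{t_{\rm in}}^{t}|\dot v|\,\dd t\le C\tau^{1/3},\qquad\int_{\eta(t)}^\infty|v|\,\dd\eta\le C\tau^{-1/3},
\label{eq:vbounds}
\end{equation}
where $C$ denotes constants independent of $\zeta$.

\section{The energy balance}
\label{sec:energy}

In this section we bound the energy that the curvature can deliver. The argument is the same for (Q), (C) and (H). Define
\begin{equation}
e_k\equiv K_k+k^2F_k-k,\qquad W\equiv2g\int_ke_k+U,\qquad Z\equiv\sqrt W+3b,
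\end{equation}
where $U=\langle(g\sigma^2-b)^2\rangle$ for (Q) and (C), and $U=(y-b)^2$ for (H). Up to a constant, $W/4g$ is the comoving energy density without the curvature term. The equations of motion give
\begin{align}
W'&=-2vy',\label{eq:balance}\\
y''&=W-3U-4g\int_kk^2F_k+2g\int_kk-2b(y-b)-2vy.\label{eq:virial}
\end{align}

\paragraph{Kinematic constraints.}
From~\eqref{eq:unc} we have
\begin{equation}
F_ke_k=F_kK_k-\tfrac14+\bigl(kF_k-\tfrac12\bigr)^2\ge F_kK_k-\tfrac14\ge G_k^2.
\label{eq:Fe}
\end{equation}
Moreover $U\ge(y-b)^2$, so that $D\equiv W-(y-b)^2\ge2g\int_ke_k\ge0$. We can therefore write $y=b+x\sqrt W$ with $|x|\le1$. Since $x(1-x^2)\le2\cdot3^{-3/2}$, we have $yD/2\le3^{-3/2}WZ$, and the Cauchy--Schwarz inequality gives
\begin{equation}
0\le y\le Z,\qquad\tfrac12|y'|\le g\int_k|G_k|\le g\int_k\sqrt{F_ke_k}\le3^{-3/4}\sqrt{WZ}.
\label{eq:kin}
\end{equation}

We define the comoving number density by $n\equiv\int_k[(\bar F_k\bar K_k)^{1/2}-1/2]$, where bars denote averages over a time interval. For modes that oscillate harmonically, with any dispersion relation, and a long interval, this is the usual number density. Each term is at most $(\bar F_k\bar e_k)^{1/2}$ by~\eqref{eq:Fe}, and $2g\int_k\bar e_k\le\bar W-(\bar y-b)^2$ by convexity. The same steps thus give
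\begin{equation}
gn\le3^{-3/4}\sup Z^{3/2}.
\label{eq:nZ}
\end{equation}

\paragraph{Two bounds on the growth.}
Let $\hat W\equiv D+(y-b+v)^2$. Equation~\eqref{eq:balance} gives $\hat W'=2v'(y-b+v)$, so that $|(\hat W^{1/2})'|\le|v'|$. By the triangle inequality $|\hat W^{1/2}-W^{1/2}|\le|v|$. On the other hand, inserting~\eqref{eq:kin} in~\eqref{eq:balance} gives $|Z'|\le2\cdot3^{-3/4}|v|\sqrt Z$. (Zeros of the square roots are avoided by adding a positive constant to $W$ and removing it at the end.) Between any two times $\eta_1<\eta_2$ we therefore have
\begin{subequations}
\label{eq:growth}
\begin{align}
|Z_2-Z_1|&\le|v_1|+|v_2|+\int_{\eta_1}^{\eta_2}|v'|\,\dd\eta,\label{eq:early}\\
\bigl|\sqrt{Z_2}-\sqrt{Z_1}\bigr|&\le3^{-3/4}\int_{\eta_1}^{\eta_2}|v|\,\dd\eta.\label{eq:late}
\end{align}
\end{subequations}
The integral $\int^\infty|v|\,\dd\eta$ converges for $\Gamma=0$ by~\eqref{eq:vbounds}, and for $\Gamma>0$ because $R$ then decays exponentially. Hence \emph{for all couplings and initial states, the comoving energy converges as $\eta\to\infty$, and the comoving variance and number density stay bounded.} Any resonance is transient, with or without collisions. The constants in~\eqref{eq:growth} are independent of the volume and the cutoff.

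\section{Conserved quantities of the Hartree equations}
\label{sec:hartree}

In case (H) much more can be said. For $z>0$ we introduce
\begin{equation}
\cA=2+g\int_k\frac{F_k}{k^2+z},\qquad\cB=g\int_k\frac{G_k}{k^2+z},\qquad\cC=g\int_k\frac{K_k}{k^2+z}+y-2b-2z.
\end{equation}
Writing $k^2+M^2=(k^2+z)+(M^2-z)$ in~\eqref{eq:H}, we find
\begin{equation}
\cA'=2\cB,\qquad\cB'=\cC-(M^2-z)\cA+2v,\qquad\cC'=-2(M^2-z)\cB.
\label{eq:lax}
\end{equation}
The function $\cQ(z)\equiv\cA\cC-\cB^2$ then obeys
\begin{equation}
\cQ'=-4v\cB.
\label{eq:Q}
\end{equation}
For $v=0$ it generates the known integrals of motion~\cite{CC,Woj}, and its positive zero was identified with the late-time mass after a quench in~\cite{GSD}. We use it to separate the effect of the curvature from that of the self-interaction.

\paragraph{The mean variance.}
Let $K_k^{(s)}\equiv K_k-2sG_k+s^2F_k$. Then
\begin{equation}
q(z)\equiv\frac{\cQ}{\cA}=\min_s\biggl\{g\int_k\biggl[\frac{K^{(s)}_k}{k^2+z}+F_k-\frac1k\biggr]+2s^2-2z\biggr\},
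\label{eq:q}
\end{equation}
with the minimum at $s=w\equiv\cB/\cA$. In particular $\partial_zq\le-2$. By~\eqref{eq:unc}, $F_kK_k^{(s)}\ge1/4+(G_k-sF_k)^2$. Hence $q(0^+)\ge0$, with equality only in the massless vacuum. In every other state $\cQ$ has exactly one positive zero $z=\mu^2$, and it is simple.

At this zero put $\omega_k^2=k^2+\mu^2$ and $\tilde G_k=G_k-wF_k$. Then $g\int_k\tilde G_k/\omega_k^2=2w$ and
\begin{equation}
\frac{K_k^{(w)}}{\omega_k^2}+F_k\ge\frac{(1+4\tilde G_k^2)^{1/2}}{\omega_k}\ge\frac{k+2\mu|\tilde G_k|}{\omega_k^2}.
\end{equation}
Inserting this in $q(\mu^2)=0$ gives $w^2+2\mu|w|\le(1+\delta)\mu^2$, that is,
\begin{equation}
|w|\le\beta\mu,\qquad\beta\equiv\sqrt{2+\delta}-1,\qquad\delta\equiv\frac{g}{8\pi^2}\ln\Bigl(1+\frac{\Lambda^2}{\mu^2}\Bigr).
\end{equation}
By~\eqref{eq:Q} the zero moves according to $(\mu^2)'=4vw/\partial_zq$, so that $|\mu'|\le\beta|v|$.

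Suppose now that the curvature is switched off at some instant. From then on $\mu$ is constant, and~\eqref{eq:lax} at $z=\mu^2$ gives $M^2=\mu^2-w^2-w'$. The average over any later interval of length $T$ thus satisfies
\begin{equation}
(1-\beta^2)\mu^2-\frac{2\beta\mu}{T}\le\overline{y-b}\le\mu^2+\frac{2\beta\mu}{T}.
\label{eq:21}
\end{equation}
Here $(y-b)/g$ is the renormalized variance. \emph{Without curvature, its average over times $T\gg1/\mu$ can grow by at most the factor $(1-\beta^2)^{-1}$.} This factor is $(1+\sqrt2)/2\simeq1.21$ at weak coupling, and stays below $1.25$ for $\lambda\le0.1$ and $\Lambda\le10^3\mu$. The much larger growth found in~\cite{KKN} therefore cannot be sustained by the two-point function alone.

\paragraph{The particle number.}
Let $\cQ_0$ be the value of $\cQ$ in the massless vacuum, and write $(x)_+=\max(x,0)$. We define
\begin{equation}
N\equiv\frac1{\pi g}\int_0^\infty\dd z\Bigl[\sqrt{-\cQ_0(z)}-\sqrt{(-\cQ(z))_+}\Bigr].
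\label{eq:N}
\end{equation}
The integral converges, because $\cQ=-4(z+b)+O(1/z)$ in every state. To see its meaning, consider a stationary state, with $G_k=0$, $K_k=\omega_k^2F_k$ and $\omega_k^2=k^2+M^2$, where $M^2=y-b\ge0$. There $\cC=(M^2-z)\cA$, so that
\begin{equation}
\cQ=(M^2-z)\cA^2,\qquad\mu=M.
\label{eq:stat}
\end{equation}
An elementary integration then gives, for $z_1\to\infty$,
\begin{equation}
\int_{M^2}^{z_1}\sqrt{-\cQ}\,\dd z=\tfrac43z_1^{3/2}+2b\,z_1^{1/2}-\pi g\int_k\omega_kF_k+o(1).
\end{equation}
Hence $N=\int_k(\omega_kF_k-1/2)$, which is the ordinary number density. In a general state~\eqref{eq:Q} gives the exact production rate
\begin{equation}
N'=-\frac{2v}{\pi g}\int_{\mu^2}^\infty\frac{\cB\,\dd z}{\sqrt{-\cQ}}.
\label{eq:rate}
\end{equation}
\emph{The rate is proportional to the curvature.} However strongly the two-point function oscillates, it leaves $N$ unchanged when $R=0$.

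\paragraph{The final state.}
In our backgrounds $v\to0$, and $\cQ$ and $N$ have limits $\cQ_\infty$ and $N_\infty$, by~\eqref{eq:kin}, \eqref{eq:late} and~\eqref{eq:Q}. Suppose in addition that $M^2$ settles to a constant $M_\infty^2>0$. We use this hypothesis only in this paragraph and in~\eqref{eq:spectrum}. It is an idealization, since a sharp cutoff can leave a small persistent oscillation~\cite{GSD}.

The spectra are bounded measures on $0\le k\le\Lambda$, so every sequence $\eta_i\to\infty$ has a subsequence along which they converge weakly. The limit evolves under~\eqref{eq:H} with the constant mass $M_\infty$ and has constant $y$. The oscillating part of this $y$ is the Fourier transform of a measure supported at the non-zero frequencies $\pm2\omega_k$, so that measure vanishes. The limit is thus stationary, and~\eqref{eq:stat} determines it uniquely:
\begin{equation}
\cQ_\infty(M_\infty^2)=0,\qquad2+g\int_k\frac{F_{k,\infty}}{k^2+z}=\biggl[\frac{\cQ_\infty(z)}{M_\infty^2-z}\biggr]^{1/2}.
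\label{eq:final}
\end{equation}
In particular, the number density $\int_k(\rho_{2k}/\omega_k-1/2)$ computed in~\cite{KKN} tends to $N_\infty$, even if the individual modes remain squeezed.

\section{Results}
\label{sec:results}

We now set $\Gamma=0$ and let $\zeta\to\infty$. The self-coupling, the cutoff and the initial state may depend on $\zeta$ in any way, provided that
\begin{equation}
Z(t_{\rm in})\to0,\qquad g\int_kk\to0
\label{eq:small}
\end{equation}
in the units~\eqref{eq:units}. This says that the initial energy, including its zero-point part, is small compared with $\Omega_*^4/g$, and that $b\to0$. The vacuum of~\cite{KKN} qualifies if $\lambda$ is bounded and $\lambda\Lambda^4\ll\Omega_*^4$. So does a state already amplified to the backreaction level $Z\sim\sup|v|$. When~\eqref{eq:small} fails, the bounds~\eqref{eq:growth} remain available.

\paragraph{The averaged energy balance.}
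We combine~\eqref{eq:vbounds} with~\eqref{eq:early} for $\tau\le1$ and with~\eqref{eq:late} afterwards. This shows that $Z$ is uniformly bounded, that $Z\le C\tau^{1/3}+o(1)$, and that $Z$ changes by at most $C\tau^{-1/3}$ after the time $\tau$. By~\eqref{eq:v} and~\eqref{eq:late} it is also uniformly Lipschitz in $\tau$ on compact subsets of $(0,\infty)$. By the Arzel\`a--Ascoli theorem, every sequence of solutions has a subsequence along which $Z$ converges uniformly in time. The limit $Z(\tau)$ is locally Lipschitz and $Z(0)=0$. It suffices to bound these limits.

Integrating~\eqref{eq:balance} by parts and using~\eqref{eq:v}, we find
\begin{equation}
W(\tau_2)-W(\tau_1)=-16\int_{\tau_1}^{\tau_2}\tau^{-2/3}\,y\sin2\theta\,\dd\tau+o(1).
\end{equation}
We divide the integral into windows of length $\Delta t=\pi J$, with $J$ a fixed integer. In a window that approaches the point $\tau$ we have $W=Z(\tau)^2+o(1)$ and $\theta=\tau^{2/3}\eta+\text{const}+o(1)$. Let $Y_J(\tau)$ be the supremum of the limiting values of $2\,|\overline{y\sin2\theta}|$ over all such sequences of windows, and let $Y=\limsup_{J\to\infty}Y_J$. Then, for almost every $\tau$,
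\begin{equation}
Z\,\Bigl|\frac{\dd Z}{\dd\tau}\Bigr|\le4\tau^{-2/3}\,Y(\tau).
\label{eq:avg}
\end{equation}
On the set where $Z=0$ its derivative vanishes almost everywhere, so we may assume $Z>0$ when estimating $Y$.

\paragraph{Case I: arbitrary momenta and interactions.}
In each of (Q), (C) and (H), equations~\eqref{eq:virial} and~\eqref{eq:small} give
\begin{equation}
y''\le Z^2-3y^2+o(1).
\label{eq:vir2}
\end{equation}
Since $y$ and $y'$ are bounded, boundary terms in a window average are $O(1/J)$ and do not contribute to $Y$. Averaging~\eqref{eq:vir2} gives $\overline{y^2}\le Z^2/3$. As $y\ge0$ and the mean of $(\pm\sin2\theta)_+^2$ is $1/4$, the Cauchy--Schwarz inequality gives $Y\le Z/\sqrt3$. Next we multiply~\eqref{eq:vir2} by $1\pm\sin2\theta\ge0$ and integrate twice by parts, which gives $Y\le Z^2/(2\tau^{4/3})$. Thus
\begin{equation}
\Bigl|\frac{\dd Z}{\dd\tau}\Bigr|\le\min\Bigl\{\frac{4}{\sqrt3}\,\tau^{-2/3},\ \frac{2Z}{\tau^2}\Bigr\}.
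\end{equation}
Using the first entry up to $\tau=6$ and the second afterwards, we obtain $Z\le4\sqrt3\,(6\mathrm e)^{1/3}$. With~\eqref{eq:nZ} and~\eqref{eq:units} this becomes
\begin{equation}
g\langle\sigma^2\rangle\le\bigl[4\sqrt3\,(6\mathrm e)^{1/3}+o(1)\bigr]\Omega_*^2,\qquad
n\le\bigl[18\sqrt{6\mathrm e}+o(1)\bigr]\frac{\zeta^2m_\phi\,a^3H^2}{g},
\label{eq:ceiling}
\end{equation}
uniformly in time, where $a^3H^2$ stands for its late-time value. With $n_\chi=n/a^3$ this is~\eqref{eq:main}. It includes scattering and off-shell effects to all orders.

\paragraph{Case II: long wavelengths.}
Consider (H) with $\Lambda/\Omega_*\to0$. Such a cutoff can still contain all the modes that the curvature makes tachyonic, since these have $k^2\le\sup|v|=O(\zeta^{-1/3})$. A homogeneous classical field obeys~\eqref{eq:H} with the single mode $k=0$ and $g=\lambda$, so it is covered as well.

Let $\ell\equiv y\,g\int_kK_k-y'^2/4\ge0$. For $\Lambda\to0$ we have, uniformly in time,
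\begin{equation}
W=2g\int_kK_k+y^2+o(1),\qquad\cQ(z)=-4z+\frac Wz+\frac{\ell}{z^2}+o(1).
\label{eq:QIR}
\end{equation}
Up to any fixed time $\tau_1$ we have $\ell\le Z^3+o(1)\le C\tau_1+o(1)$. After it,~\eqref{eq:balance} and~\eqref{eq:Q} give
\begin{equation}
\bigl[\cQ(1)-W\bigr]'=4vg\int_k\frac{k^2G_k}{k^2+1}=O(\Lambda^2|v|),
\end{equation}
whose integral tends to zero by~\eqref{eq:vbounds}. Since $\tau_1$ is arbitrary, $\ell\to0$ uniformly in time.

In each window $y$ therefore approaches a non-negative solution of $y''=Z^2-3y^2$ and $y'^2=2y(Z^2-y^2)$. These solutions are $y=Zf(\kappa\sqrt Z\,\eta+\psi_0)$, where~\cite[\S22.11]{DLMF}
\begin{equation}
f(\psi)={\rm cn}^2(\psi/\kappa)=c_0+\sum_{j\ge1}c_j\cos2j\psi,\qquad
c_j=\frac{8\kappa^2j}{\sinh j\pi},\qquad\kappa\equiv\frac{\pi}{2\mathsf K}\simeq0.8472.
\end{equation}
The elliptic modulus is $1/\sqrt2$ and $\mathsf K$ is the complete elliptic integral. It follows that $Y=0$, unless
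\begin{equation}
j\kappa\sqrt Z=\tau^{2/3}
\label{eq:res}
\end{equation}
for some $j\ge1$, in which case $Y\le c_jZ$.

Almost everywhere on the set where~\eqref{eq:res} holds, its two sides have the same derivative, so that $\dd Z/\dd\tau=4\tau^{1/3}/(3j^2\kappa^2)$. This is compatible with~\eqref{eq:avg} only for $\tau\le24\kappa^4j^3/\sinh j\pi$. The largest of these times occurs for $j=1$:
\begin{equation}
\tau_{\rm e}=\frac{24\kappa^4}{\sinh\pi}\simeq1.071,\qquad
H_{\rm e}=\frac{2m_\phi}{3\zeta\tau_{\rm e}}\simeq0.623\,\frac{m_\phi}{\zeta}.
\label{eq:end}
\end{equation}
Hence $Z$ is constant for $\tau>\tau_{\rm e}$. It is also constant on any interval where $\kappa^2Z>\tau^{4/3}$, so starting from $Z(0)=0$ it never enters that region. We conclude that
\begin{equation}
Z(\tau)\le\kappa^{-2}\min(\tau,\tau_{\rm e})^{4/3}.
\label{eq:Zsharp}
\end{equation}
Finally we insert $\cQ=-4z+Z^2/z$ and $\cQ_0=-4z$ in~\eqref{eq:N}. This is allowed because the integrand is uniformly bounded and is $O(z^{-3/2})$ at large $z$. Using $\int_0^\infty[x^{1/2}-(x-1/x)_+^{1/2}]\,\dd x=2\sqrt2\,\mathsf K/3$, we find $gN=Z^{3/2}/(3\kappa)$. Therefore
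\begin{equation}
N_\infty\le\biggl[\frac{432\,\kappa^4}{\sinh^2\pi}+o(1)\biggr]\frac{\zeta^2m_\phi\,a^3H^2}{g},\qquad
\frac{432\,\kappa^4}{\sinh^2\pi}\simeq1.669.
\label{eq:sharp}
\end{equation}

\paragraph{Case III: phase-locked solutions.}
We now show that~\eqref{eq:sharp} is attained. A homogeneous classical field $X=\sqrt g\,\sigma$ obeys $X''+vX+X^3=0$. The action--angle variables of the undriven oscillator are given by $I=Z^{3/2}/(3\kappa)$ and $X=\sqrt Z\,{\rm cn}(\psi/\kappa)$, and the Hamiltonian for cosmic time is $[Z^2/4+vZf(\psi)/2]/a$. Near the resonance $j=1$ we set
\begin{equation}
I=\frac{\tau^2u}{3\kappa^4},\qquad u=1+\epsilon P,\qquad\epsilon=\frac{\sqrt\zeta}{t},\qquad\vartheta=\psi-s,\qquad s=t+\theta_0.
\end{equation}
For bounded $P$ and $\tau$, equation~\eqref{eq:v} and the identity $1/t=\epsilon^2\tau$ give
\begin{gather}
\dot\vartheta=\epsilon\,\partial_P\cH+O(\epsilon/t),\qquad
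\dot P=-\epsilon\,\partial_\vartheta\cH-\frac Pt+O(\epsilon/t),\label{eq:lock}\\
\cH=\frac{3u^{4/3}-4u+1}{4\epsilon^2}+6\kappa^2u^{2/3}\bigl(\tfrac13+\cos2s\bigr)f(\vartheta+s)+2\tau\vartheta.
\end{gather}
The function $\cH$ is smooth at $\epsilon=0$ and periodic in $s$.

We use the standard elimination of a single fast phase~\cite[ch.~6]{AKN}. For any integer $r$ and on a compact domain, there is an $s$-periodic canonical transformation, smooth in the parameters $(\epsilon,\tau)$ and equal to the identity at $\epsilon=0$, that turns $\epsilon\cH$ into $\epsilon\bar\cH+O(\epsilon^r)$. Here $\bar\cH$ is independent of $s$ and equals the mean of $\cH$ up to $O(\epsilon)$. Since $3\kappa^2c_1=\tau_{\rm e}$, we have up to a constant
\begin{equation}
\bar\cH=\tfrac16P^2+\tau_{\rm e}\cos2\vartheta+2\tau\vartheta+O(\epsilon).
\label{eq:pend}
\end{equation}
The drift of the parameters and the transformation of the term $P/t$ both contribute $O(\epsilon/t)$. The new variables thus obey~\eqref{eq:lock} with $\bar\cH$ in place of $\cH$ and errors $O(\epsilon/t+\epsilon^r)$.

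Fix $\tau_2<\tau_{\rm e}$. For $0\le\tau\le\tau_2$ the potential in~\eqref{eq:pend} has a minimum $\vartheta_{\rm m}$, where $\sin2\vartheta_{\rm m}=\tau/\tau_{\rm e}$, with second derivative $h=4(\tau_{\rm e}^2-\tau^2)^{1/2}>0$. Put $d^2=P^2+(\vartheta-\vartheta_{\rm m})^2$ and
\begin{equation}
L=\bigl[\bar\cH(P,\vartheta)-\bar\cH(0,\vartheta_{\rm m})\bigr]+\frac{2\tau P}{h\sqrt\zeta}.
\end{equation}
In a fixed small neighbourhood of the minimum, $d^2/C-C\epsilon\le L\le Cd^2+C\epsilon$. The time derivative of the bracket is
\begin{equation}
-\frac{P^2}{3t}+\frac{2}{\zeta}(\vartheta-\vartheta_{\rm m})+O(\epsilon/t+\epsilon^r).
\end{equation}
Since $\dot P=-\epsilon h(\vartheta-\vartheta_{\rm m})+O(\epsilon d^2+\epsilon^2)$ and $\epsilon\tau=\zeta^{-1/2}$, the derivative of the last term of $L$ cancels the term linear in $\vartheta-\vartheta_{\rm m}$. What remains is
\begin{equation}
\dot L\le C\bigl(d^2/\zeta+\epsilon/t+\epsilon^r\bigr).
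\end{equation}
We start at $t_1=\zeta^\alpha$, with any $1/2<\alpha<1$, and choose $r>\alpha/(\alpha-1/2)$. The last two terms then integrate to $o(1)$, and Gr\"onwall's inequality gives
\begin{equation}
d^2(t)\le C\,d^2(t_1)+o(1),\qquad t_1\le t\le\zeta\tau_2.
\end{equation}
All data with $d(t_1)$ below a constant independent of $\zeta$ therefore remain in the neighbourhood, and stay locked to the inflaton until $\tau_2$. If $d(t_1)\to0$ this holds for every $\tau_2<\tau_{\rm e}$.

These solutions satisfy~\eqref{eq:small}, as one sees by applying~\eqref{eq:early} between $t_{\rm in}$ and $t_1$. By case II their limit $Z(\tau)$ is constant after $\tau_{\rm e}$. \emph{They thus give equality in~\eqref{eq:Zsharp} and~\eqref{eq:sharp}.} After $t_1$ their particle number grows by a factor of order $\zeta^{2-2\alpha}$. For $\alpha=3/4$ the seed has $Z\sim\zeta^{-1/3}$, which is the backreaction level, and the lock raises the yield from order $\xi^{3/2}$ to order $\xi^2$.

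The same yield is reached in (H). Add the terms $(X^2,XX',X'^2)\varphi_k/g$ to the vacuum values of $(F_k,G_k,K_k)$, where $\varphi_k\ge0$ and $\int_k\varphi_k=1$. This respects~\eqref{eq:unc}. At fixed $\zeta$ and $\Lambda$, let $g\to0$ and let the support of $\varphi_k$ shrink to $k=0$. By Gr\"onwall's inequality the measures $g(F_k,G_k,K_k)$ converge to the homogeneous solution on bounded time intervals, while~\eqref{eq:late} and~\eqref{eq:Q} control all later times. A diagonal sequence in $\zeta$ then saturates~\eqref{eq:sharp}. In particular, the powers of $\zeta$ in~\eqref{eq:ceiling} cannot be lowered in either (C) or (H).

This construction also works with a cutoff above $\Omega_*$, and gives $\cQ_\infty\to4(\mu^4-z^2)/z$ with $\mu^2=Z(\infty)/2$. If the mass settles, the right side of~\eqref{eq:final} tends to
\begin{equation}
2\sqrt{1+\mu^2/z}=2+\frac4\pi\int_0^\mu\frac{\sqrt{\mu^2-k^2}}{k^2+z}\,\dd k.
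\end{equation}
The limiting occupation numbers, in the weak sense, are then
\begin{equation}
gn_k=\frac{8\pi\sqrt{(\mu^4-k^4)_+}}{k^2},\qquad
\mu=M_\infty=\frac{a_{\rm e}m_\phi}{\sqrt2\,\kappa}\simeq0.83\,a_{\rm e}m_\phi,
\label{eq:spectrum}
\end{equation}
where $a_{\rm e}$ is the scale factor at $\tau_{\rm e}$.

\paragraph{Comparison with simulations.}
The following comparisons are only indicative, since $\xi=50$ is finite and the published runs start from the vacuum. For $\xi=50$ equation~\eqref{eq:end} gives $H_{\rm e}\simeq0.0125\,m_\phi$. With the rough law $H\simeq0.5\,m_\phi(a_0/a)^{3/2}$, where $a_0$ marks the end of inflation, the lock ends at $a/a_0\approx12$. The lattice study finds the resonant growth at $a/a_0\approx10$~\cite{KNV24}. It also notes that the Hartree spectra have a clean ultraviolet edge, as~\eqref{eq:spectrum} does. The relation $M_\infty^2=Z/2$ agrees with the late-time mass found numerically for an undriven large-$N$ condensate in~\cite{Boyanovsky}.

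\section{Conclusions}
\label{sec:conclusions}

We have analysed the resonance that follows the tachyonic production of a non-minimally coupled spectator. It is transient for all couplings, also in the untruncated lattice quantum theory. In the Hartree equations the net production is due entirely to the curvature, as the rate~\eqref{eq:rate} and the bound~\eqref{eq:21} show. In the solutions of maximal yield, the role of the self-interaction is to keep the frequency of the field equal to $m_\phi$, until the drive can no longer compensate for the redshift.

At large $\xi$ the largest possible yield scales as $\xi^2m_\phi H^2/\lambda$, a factor $\sqrt\xi$ above the backreaction estimate. Suppose that the inflaton decays suddenly, well after the resonance, and that the number of relics is conserved afterwards. Then~\eqref{eq:main} limits the ratio of their number density to the entropy density to $\gamma\,\xi^2m_\phi T_{\rm reh}/(4gM_{\rm P}^2)$, where $T_{\rm reh}$ is the reheating temperature. The inequalities~\eqref{eq:growth} also provide exact checks for approximations beyond Hartree, such as~\cite{KNV26}.

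Two questions remain open. Outside the long-wavelength regime, the best coefficient in~\eqref{eq:main} is probably well below $72.7$. We have also not shown that the vacuum evolves into a locked solution. Modes with $k\sim am_\phi$ are unstable around a coherently oscillating field~\cite{Greene}, so at fixed $\lambda$ and very large $\xi$ we expect their growth to break the lock before $\tau_{\rm e}$. This would lower the vacuum yield without affecting the bounds.

\end{document}
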